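\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\title{\bf Goncharov's formula for $L(E,3)$ without $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

{\bf 1.} We give a short proof of Goncharov's theorem [G2], conjectured by
Deninger [D], which writes $L(E,3)$ for a modular elliptic curve $E$ over $\Q$
as a sum of double Eisenstein--Kronecker series. The proof works with rational
functions throughout. Its main tool is one instance of Stokes' formula on a
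surface, applied first to the universal elliptic curve and then to
$E\times\PP^1$.

\medskip
{\bf 2. The double Eisenstein--Kronecker series}.
For a lattice $\Gamma\subset\C$ of covolume $\pi A$ put
$(z,\gamma)=\exp\bigl((z\bar\gamma-\bar z\gamma)/A\bigr)$, where
$z\in\C/\Gamma$ and $\gamma\in\Gamma$. Extend this to divisors by linearity.
For divisors $x,y,z$ on $\C/\Gamma$ set
$$
K_3(x,y,z)=\sideset{}{'}\sum_{\gamma_1+\gamma_2+\gamma_3=0}
\frac{(x,\gamma_1)(y,\gamma_2)(z,\gamma_3)(\bar\gamma_3-\bar\gamma_2)}
{|\gamma_1|^2|\gamma_2|^2|\gamma_3|^2},
$$
where the $\gamma_j$ are non-zero. The series converges absolutely, since the
terms with a given longest vector $\gamma$ contribute
$O(|\gamma|^{-3}\log|\gamma|)$. The opposite sign convention for $A$ only
changes the sign of $K_3$.

\medskip
{\bf 3. The group $B_2(F)$}.
For a field $F$ this group has generators $\{x\}_2$, $x\in\PP^1(F)$, with
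$\{0\}_2=\{1\}_2=\{\infty\}_2=0$. If a projective transformation takes distinct
points $x_1,x_2,x_3,x_4$ to $\infty,0,1,x$, write $[x_1,x_2,x_3,x_4]=\{x\}_2$.
The relations are
\begin{equation}\label{five}
\sum_{j=1}^5(-1)^j[x_1,\dots,\hat x_j,\dots,x_5]=0
\end{equation}
for distinct $x_1,\dots,x_5\in\PP^1(F)$.

\medskip
{\bf 4. The main theorem}.
Let $E$ be an elliptic curve over $\Q$ of conductor $N_E$. Choose a non-zero
holomorphic 1-form $\omega$ defined over $\R$. Let $\Gamma$ be its period
lattice, so that $E(\C)=\C/\Gamma$, and let $\Omega=\int_{E(\R)}\omega$. The
order of vanishing at a point $x$ is denoted by $v_x$.

\begin{theorem}[Goncharov]\label{main}
Suppose $E$ is modular. There are finitely many $f_j,g_j\in\Q(E)^*$,
$f_j\ne1$, and a number $r\in\Q^*$ such that
\begin{gather}
\sum_j(1-f_j)\wedge f_j\wedge g_j=0\quad\mbox{in }\Lambda^3\Q(E)^*,
\label{c1}\\
\sum_jv_x(g_j)\{f_j(x)\}_2=0\quad\mbox{in }B_2(\bar\Q)
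\mbox{ for all }x\in E(\bar\Q),\label{c2}\\
L(E,3)=r\Bigl(\frac{2\pi A}{N_E}\Bigr)^2\Omega\,
\sum_jK_3\bigl(\dv g_j,\dv f_j,\dv(1-f_j)\bigr).\label{c3}
\end{gather}
\end{theorem}

{\bf 5. Earlier work}.
Goncharov starts from Beilinson's theorem [B], which supplies an element of
$K_4(E)$ with the right regulator. He maps $K_4$ to the cohomology of his
trilogarithmic complex by means of Grassmannian complexes, compares the two
regulators through an explicit cocycle for the third Chern class, and obtains
(\ref{c2}) from Borel's theorem. De Jeu [J] studied the passage in the opposite
direction. Bolbachan [Bo] and Kupers, Rudenko and Sierra [KRS] have since
identified this cohomology with $K_4^{(3)}$ of the field. To deduce theorem
\ref{main} from that, one still needs Beilinson's theorem and a comparison of
regulators and of residues.

Two other lines of work are closer to ours. Brunault [Br] wrote down explicit
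solutions of (\ref{c1}) on modular curves, and Brunault and Zudilin [BZ]
integrated their regulators along the imaginary axis using triple iterated
Eisenstein integrals. Rudenko [R] constructed norm maps on the cohomology in
question, using Suslin's description of $K_3$.

None of these results is used below. We need no higher $K$-groups, higher Chow
groups, Deligne cohomology or polylogarithm functions. Apart from standard facts
about modular forms and about $B_2$, we quote only Weil reciprocity, embedded
resolution of curves on a surface, and the Manin--Drinfeld theorem. The
description in [G2] of the regulator on all of $K_4$ of an arbitrary curve is
bypassed, and we do not reprove it.

Several ideas are borrowed. The elements $e_b$ of chapter 3 are the Eisenstein
symbols of Bloch and Beilinson, and the plan of multiplying two of them and
applying the Rankin--Selberg method is Beilinson's [B]. The form $\rho$ of
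chapter 2 is, up to a factor, a component of Goncharov's regulator form, and
the passage from four functions on a surface to a cocycle on its base is modelled
on the strong reciprocity law [G3], [R]. Lemma \ref{units} adapts Brunault's
averaging of Steinberg relations over torsion points [Br]. Lemma \ref{lift} is
the argument of Milnor, Bass and Tate [M], [BT]; it amounts to the surjectivity
part of Rudenko's exact sequence. Proposition \ref{ek} is from [G2], with a
shorter treatment of the constant terms. What we add is theorem \ref{stokes}
and the way it joins these pieces.

\medskip
{\bf 6. The structure of the paper}.
In chapter 2 we prove the Stokes formula, and use it to push solutions of
(\ref{c1}) forward along a map of curves with control of the regulator and the
residues. In chapter 3 we use it to construct a solution on $X_1(N)$ whose
regulator is a Rankin--Selberg integral. Chapter 4 deduces theorem \ref{main}.
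The appendix recalls the proof of a classical identity in $B_2$.

\section{Symbols on a surface and the transfer}

{\bf 1. Symbols and residues}.
Until the last step of the proof all abelian groups are tensored with $\Q$.
For a field $F$ and $n\ge2$ put
$$
T_n(F)=\Q[F\setminus\{0,1\}]\otimes\Lambda^{n-2}F^*,\qquad
\delta(\{f\}\otimes w)=(1-f)\wedge f\wedge w\in\Lambda^nF^*.
$$
We set $\{0\}=\{1\}=\{\infty\}=0$ and impose no other relation. A {\it cocycle}
is an element $\xi\in T_3(F)$ with $\delta\xi=0$.

Let $v$ be a discrete valuation with uniformizer $z$ and residue field $k_v$.
Every $w\in\Lambda^nF^*$ can be written as $z\wedge w'+w''$ with $w',w''$ made
of units. The residue $\partial_vw\in\Lambda^{n-1}k_v^*$ is the reduction of
$w'$. If $\partial_vw=0$, the reduction of $w''$ is also independent of choices,
and we call it $w|_v$. Clearly
\begin{equation}\label{leib}
\partial_v(w_1\wedge w_2)=w_1|_v\wedge\partial_vw_2
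\qquad\mbox{if }w_1\in\Lambda^2F^*,\ \partial_vw_1=0.
\end{equation}
For $w=\delta\{f\}$ we have $\partial_vw=0$ and $w|_v=\delta\{f(v)\}$. This is
obvious if $f(v)\neq0,1,\infty$. Otherwise $w=u\wedge g$ for some $g$, where the
unit $u$ is one of $1-f$, $f$, $1-1/f$ and reduces to $1$. Hence the map
$$
\partial_v:T_n(F)\to T_{n-1}(k_v),\qquad
\{f\}\otimes w\mapsto\{f(v)\}\otimes\partial_vw\qquad(n\geq3)
$$
commutes with $\delta$.

On a complex variety write $d=d'+d''$ for the decomposition by type, and define
linear maps on $\Lambda^2$ of the group of non-zero rational functions by
$$
\alpha(f\wedge g)=\log|f|\,d\log|g|-\log|g|\,d\log|f|,\qquad
\kappa(f\wedge g)=2\,d'\log|f|\wedge d'\log|g|.
$$
On a compact curve $X$ with a holomorphic 1-form $\omega$, the {\it regulator}
is the linear map
$$
R:T_3(\C(X))\to\C,\qquad
\{f\}\otimes g\mapsto\int_X\log|g|\,\alpha((1-f)\wedge f)\wedge\omega .
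$$
On a curve mapping to $X$ we define $R$ using the pull-back of $\omega$.

\medskip
{\bf 2. The key formula}.
Let $S$ be a smooth projective complex surface with a surjective morphism to
$X$. The pull-back of $\omega$ to $S$ is again written $\omega$. An irreducible
curve $C\subset S$ is {\it horizontal} if it maps onto $X$, and {\it vertical}
otherwise. Call $w\in\Lambda^2\C(S)^*$ {\it unramified} if $\partial_Cw=0$ for
all horizontal $C$. With $\ell_j=\log|f_j|$, put
$$
\rho(f_1\wedge\dots\wedge f_4)=\sum_{\sigma\in S_4}{\rm sgn}(\sigma)\,
\ell_{\sigma1}\,d'\ell_{\sigma2}\wedge d''\ell_{\sigma3}\wedge d''\ell_{\sigma4},
\qquad I(W)=\int_S\rho(W)\wedge\omega .
$$

\begin{theorem}\label{stokes}
The integral $I(W)$ converges absolutely for every $W\in\Lambda^4\C(S)^*$. If
$w_1,w_2\in\Lambda^2\C(S)^*$ and $w_1$ is unramified, then
$$
I(w_1\wedge w_2)=6\int_S\alpha(w_2)\wedge\overline{\kappa(w_1)}\wedge\omega
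+8\pi i\sum_{C\ {\rm horizontal}}\int_C\log|\partial_Cw_2|\,
\alpha(w_1|_C)\wedge\omega ,
$$
and the integrals on the right converge absolutely.
\end{theorem}

{\bf Proof}. a) {\it An identity of forms}. Let $\beta_j$ be the $(1,0)$-part
of $\alpha(w_j)$ and let $\kappa_j=\kappa(w_j)$. From the definitions,
$d''\bar\beta_j=\bar\kappa_j$ and $d''\beta_j=d'\bar\beta_j=:\mu_j$. Laplace
expansion of the alternating sum gives
$$
\rho(w_1\wedge w_2)=\beta_1\wedge\bar\kappa_2+2\bar\beta_1\wedge\mu_2
+2\bar\beta_2\wedge\mu_1+\beta_2\wedge\bar\kappa_1 .
$$
Put $\Pi=-\beta_1\wedge\bar\beta_2+3\bar\beta_1\wedge\bar\beta_2
+5\beta_2\wedge\bar\beta_1$. The $(1,2)$-part of $d\Pi$ is the same expression
with the last coefficient $1$ replaced by $-5$. Only this part survives
multiplication by $\omega$, so
\begin{equation}\label{forms}
\rho(w_1\wedge w_2)\wedge\omega=
6\,\alpha(w_2)\wedge\bar\kappa_1\wedge\omega+d(\Pi\wedge\omega).
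\end{equation}

b) {\it Convergence}. Blowing up points changes neither the integrals nor the
function fields of the horizontal curves. So assume that the zeros and poles of
all our functions lie in a divisor $Z$ with simple normal crossings. Use charts
$(z_1,z_2)$ in which $Z$ is a union of axes. Write forms in the frame made of
$dz_j/z_j$ if $\{z_j=0\}\subset Z$, of $dz_j$ otherwise, and of their
conjugates. The coefficients of all our forms are then bounded by polynomials in
the $\log|z_j|$ with $\{z_j=0\}\subset Z$. Call a form {\it small} along a
component $C=\{z_1=0\}$ of $Z$ if its coefficients are bounded by $|z_1|$ times
such a polynomial. A 4-form that is small along every component is integrable,
because $\min(|z_1|,|z_2|)\le|z_1z_2|^{1/2}$.

Pull forms on $C$ back to the chart by $(z_1,z_2)\mapsto z_2$. Modulo forms
small along $C$ the following hold.
\begin{itemize}
\item[(i)] $\omega\equiv\omega|_C$, which is zero if $C$ is vertical. If $u$ is
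a unit of the chart, multiplied by a power of $z_2$ when $\{z_2=0\}\subset Z$,
then $\log|u|$, $d'\log|u|$, $d''\log|u|$ are congruent to their restrictions
to $C$.
\item[(ii)] If $C$ is horizontal, then $\alpha(w_1)\equiv\alpha(w_1|_C)$ and
$\kappa_1\equiv0$. Indeed $w_1=z_1\wedge u+w''$ with $|u|=1$ on $C$, and (i)
applies to $u$ and to the factors of $w''$.
\item[(iii)] $\beta_2\equiv-\log|\partial_Cw_2|\,d'\log|z_1|+
(\mbox{a multiple of }dz_2)$.
\end{itemize}
We can write $W$ so that $z_1$ occurs at most once in each term, the other
factors being as in (i). Modulo small forms, no term of $\rho(W)\wedge\omega$
then contains both $dz_1$ and $d\bar z_1$. So this 4-form is small. By (i) and
(ii), so is $\alpha(w_2)\wedge\bar\kappa_1\wedge\omega$. The integrands on the
curves $C$ have singularities $O(|z|^{-1}\log^2|z|)$, which are integrable.

c) {\it The boundary term}. Let $s_C$ be the canonical section of
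${\cal O}(C)$, and fix a smooth metric on this bundle. Put
$\chi_C=\chi(\|s_C\|/\epsilon)$, where $\chi$ is smooth, equal to $0$ on $[0,1]$
and to $1$ on $[2,\infty)$. By Stokes' formula
$$
\int_Sd(\Pi\wedge\omega)=-\lim_{\epsilon\to0}\sum_{C\subset Z}\int_S
\Bigl(\prod_{C'\neq C}\chi_{C'}\Bigr)d\chi_C\wedge\Pi\wedge\omega .
$$
The coefficients of $d\chi_C$ are bounded uniformly in $\epsilon$. On the support
of the integrand $|z_1|$ is of order $\epsilon$, and $|z_2|$ is at least of that
order if $\{z_2=0\}\subset Z$. So a form small along $C$ contributes
$O(\epsilon|\log\epsilon|^k)$ for some $k$. For the same reason the $\chi_{C'}$
and the members of a partition of unity may be replaced by their restrictions to
$C$, from which they differ by $O(|z_1|)$ uniformly in $\epsilon$.

By (i), vertical curves contribute nothing. For horizontal $C$, (i)--(iii) give
$\beta_1\wedge\omega\equiv0$ and
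\begin{align*}
-\Pi\wedge\omega&\equiv-(5\beta_2-3\bar\beta_2)\wedge\bar\beta_1\wedge\omega\\
&\equiv\log|\partial_Cw_2|\,(d\log|z_1|+4i\,d\arg z_1)
\wedge\alpha(w_1|_C)\wedge\omega .
\end{align*}
For fixed $z_2$, the integral of $d\chi_C\wedge(d\log|z_1|+4i\,d\arg z_1)$ is
$8\pi i$. Dominated convergence on $C$ and (\ref{forms}) finish the proof. \qed

The element $w_1=(1-f)\wedge f$ is unramified and has $\kappa(w_1)=0$. This gives

\begin{corollary}\label{cor}
If $\eta\in T_4(\C(S))$, then
$I(\delta\eta)=8\pi i\sum_{C\ {\rm horizontal}}R(\partial_C\eta)$.
\end{corollary}

{\bf 3. Two lemmas on the projective line}.
Let $K$ be a field of characteristic zero. The letters $P,Q$ denote monic
irreducible polynomials in $K[t]$, and $K_P=K[t]/(P)$.

\begin{lemma}\label{lift}
Let $W\in\Lambda^4K(t)^*$. Let $\xi_P\in T_3(K_P)$ be zero for almost all $P$ and
satisfy $\delta\xi_P=\partial_PW$ for all $P$. Then there is
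$\eta\in T_4(K(t))$ with $\partial_P\eta=\xi_P$ for all $P$ and
$\delta\eta-W\in\Lambda^4K^*$.
\end{lemma}

{\bf Proof}. We are free to subtract $(\delta\eta,(\partial_P\eta))$ from the
data $(W,(\xi_P))$, for any $\eta$. Well-order the polynomials $P$ so that the
degree is non-decreasing. Let $P$ be the largest one that occurs in $W$ or has
$\xi_P\ne0$; if there is none we are done. It suffices to remove $P$ without
introducing larger polynomials. Let $d=\deg P$, and let $V\subset K(t)^*$ be
spanned by $K^*$ and the $Q<P$.

Write $\xi_P$ as a combination of terms $\{f\}\otimes g$, with $f,g$ represented
by polynomials of degree $<d$. Subtracting the same combination of the
$\{f\}\otimes P\wedge g$, we achieve $\xi_P=0$. Now $W=P\wedge W'+W''$ with
$W'\in\Lambda^3V$, $W''\in\Lambda^4V$. Since $\partial_PW=0$, we have
$W'\in V_0\wedge\Lambda^2V$, where $V_0$ is the kernel of $V\to K_P^*$.

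Consider the functions $u=Q/(Q-P)$, where $Q<P$ has degree $d$, and $u=GH/J$,
where $G,H$ have degree $<d$ and $J\neq GH$ is the remainder of $GH$ modulo $P$.
They lie in $V_0$ and satisfy $(1-u)/P\in V$. They also span $V_0$: modulo these
functions any product of constants and powers of the $Q<P$ is a ratio of two
polynomials of degree $<d$, and such a ratio reduces to $1$ only if it equals $1$.

For such $u$ and $g,h\in V$, the element $\eta=\{u\}\otimes g\wedge h$ has
$\partial_Q\eta=0$ for $Q\ge P$, and
$\delta\eta\equiv P\wedge u\wedge g\wedge h$ modulo $\Lambda^4V$. Subtracting
such elements removes $P\wedge W'$. \qed

\begin{lemma}\label{rogers}
If $\xi\in T_3(\bar\Q(t))$ and $\delta\xi\in\Lambda^3\bar\Q^*$, then
$\sum_{x\in\PP^1(\bar\Q)}\partial_x\xi=0$ in $B_2(\bar\Q)$.
\end{lemma}

This follows from the Rogers identity of Dupont and Sah [DS]; see also [G3],
chapter 6. A proof is given in the appendix.

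\medskip
{\bf 4. The transfer}.
We only need a push-forward of one cocycle to exist. It does not have to be
canonical, and this is why the difficult part of [R] can be avoided.

\begin{theorem}\label{transfer}
Let $\varphi:X\to X'$ be a non-constant morphism of smooth projective
geometrically connected curves over $\Q$, and $\omega$ a holomorphic 1-form on
$X'$. For every cocycle $\xi\in T_3(\Q(X))$ there is a cocycle
$\xi'\in T_3(\Q(X'))$ such that $R(\xi')=R(\xi)$ and
$$
\partial_x\xi'=\sum_{\varphi(y)=x}\partial_y\xi\quad\mbox{in }B_2(\bar\Q)
\mbox{ for all }x\in X'(\bar\Q).
$$
\end{theorem}

{\bf Proof}. Put $K=\Q(X')$ and write $\Q(X)=K_{P_0}$. Lemma \ref{lift} with
$W=0$ gives $\eta\in T_4(K(t))$ such that $\partial_{P_0}\eta=\xi$,
$\partial_P\eta=0$ for $P\neq P_0$, and $\delta\eta\in\Lambda^4K^*$. Set
$\xi'=-\partial_\infty\eta$. Then $\delta\xi'=-\partial_\infty\delta\eta=0$.

Regard $\eta$ as a symbol on $X'\times\PP^1$. Its only non-zero residues along
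horizontal curves are $\xi$ and $-\xi'$. The 3-form $\rho(\delta\eta)$ comes from
the curve $X'$, so it vanishes. Corollary \ref{cor} gives $R(\xi)=R(\xi')$.

Now fix $x$. Blow up $X'\times\PP^1$ over $\bar\Q$ until the functions in $\eta$
are morphisms to $\PP^1$, and their zeros and poles, together with the fibre over
$x$, have simple normal crossings. At every point $s$ we have Parshin's relation
$\sum_{C\ni s}\partial_s\partial_C\eta=0$. To check it for
$\{f\}\otimes g\wedge h$, write $g=z_1^{m_1}z_2^{m_2}$ and
$h=z_1^{n_1}z_2^{n_2}$ up to units at $s$. The two axes then contribute
$(m_1n_2-m_2n_1)\{f(s)\}$ with opposite signs. Summing over all $s$ in the fibre
over $x$, we get
$$
\sum_{\varphi(y)=x}\partial_y\xi-\partial_x\xi'
+\sum_C\sum_{s\in C}\partial_s\partial_C\eta=0,
$$
where $C$ runs over the components of the fibre. Each $C$ is a projective line.
Moreover $\delta\partial_C\eta=\partial_C\delta\eta\in\Lambda^3\bar\Q^*$, since
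$K^*$ is generated by one uniformizer at $x$ and by units at $x$, and these units
are constant on $C$. By lemma \ref{rogers} the double sum is zero in
$B_2(\bar\Q)$. \qed

\section{A cocycle on the modular curve}

{\bf 1. Units on the universal elliptic curve}.
Let $\Phi(\tau)=\sum a_nq^n$, $q=e^{2\pi i\tau}$, be the newform attached to $E$.
Let $N\ge5$ be a multiple of $N_E$. Let $Y=Y_1(N)$ be the curve over $\Q$
classifying elliptic curves with a point of order $N$, and let $X$ be its
compactification. We identify $Y(\C)$ with the quotient of the upper half-plane
by $\Gamma_1(N)$, sending $\tau$ to the curve $\C/(\Z N\tau+\Z)$ with the point
$z=\tau$. In this chapter $\omega=2\pi i\,\Phi(\tau)d\tau$.

Let $S\to X$ be a smooth projective compactification of the universal elliptic
curve. It has sections $z=j\tau$, $j\in\Z/N$, which are defined over $\Q$ and
disjoint over $Y$. We denote them by $(j)$, and the residues along them by
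$\partial_j$. Let $S^0$ be the universal curve over $Y$ minus these sections.
Put $U={\cal O}(S^0)^*$ and $U_0={\cal O}(Y)^*$, with functions defined over
$\Q$. For $w\in\Lambda^2U$ we have
\begin{equation}\label{weil}
\partial_jw\in U_0,\qquad\sum_j\partial_jw=0,
\end{equation}
the second statement being Weil reciprocity, written additively.

Suppose that a function has its horizontal zeros and poles on the sections, and
equals $1$ on one of the sections. Then it is a unit on $S^0$, because the
fibres over $Y$ are irreducible. In particular the horizontal divisor identifies
$U/U_0$ with the space $D$ of elements of degree zero in $\Q[\Z/N]$.

Let ${\rm St}\subset\Lambda^2U$ be spanned by the $(1-f)\wedge f$ such that both
$f$ and $1-f$ are units on $S^0$.

\begin{lemma}\label{units}
$\Lambda^4U={\rm St}\wedge\Lambda^2U+\Lambda^2U_0\wedge\Lambda^2U$.
\end{lemma}

{\bf Proof}. It suffices to show that
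$\Lambda^3U={\rm St}\wedge U+U_0\wedge\Lambda^2U$ and to apply this twice. So
we must prove $\Lambda^3D={\rm St}'\wedge D$, where ${\rm St}'$ is the image of
${\rm St}$ in $\Lambda^2D$.

Fix $l\in\Z/N$. The divisors $p_a=(a)+(l-a)$ are fibres of one map of degree two
from the generic fibre of $S$ to $\PP^1$. If $p_a,p_b,p_c$ are distinct,
normalize this map $f$ so that they lie over $0,1,\infty$. Then $f$ and $1-f$ are
units on $S^0$, and so $(p_b-p_c)\wedge(p_a-p_c)\in{\rm St}'$. Thus ${\rm St}'$
contains the exterior square of the subspace of $D$ fixed by the reflection
$a\mapsto l-a$.

Extend scalars to $\C$. Then $D$ has the basis $v_\chi=\sum_a\chi(a)(a)$, indexed
by the non-trivial characters of the additive group $\Z/N$. The reflection takes
$v_\chi$ to $\chi(l)v_{\bar\chi}$. Therefore
$$
(v_\chi+\chi(l)v_{\bar\chi})\wedge(v_\psi+\psi(l)v_{\bar\psi})\in{\rm St}'.
$$
Averaging over $l$ gives $v_\chi\wedge v_\psi\in{\rm St}'$ whenever
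$\chi\psi\neq1$. Any three distinct characters include such a pair. \qed

{\bf 2. Construction of the cocycle}.
Choose $u_0\in U$ with divisor $(0)-\frac1N\sum_j(j)$, and let
$u_j(z)=u_0(z-j\tau)$. For $b\in\Z/N$ and $\lambda=(\lambda_b)\in\Q^{\Z/N}$ put
$$
e_b=\sum_ju_j\wedge u_{j+b},\qquad e_\lambda=\sum_b\lambda_be_b .
$$
These elements are unramified. Indeed, the residue of $e_b$ along any section is
$\sum_j\partial_j(u_0\wedge u_b)$, which vanishes by (\ref{weil}).

\begin{proposition}\label{cocycle}
There is a cocycle $\xi_\lambda\in T_3(\Q(X))$ with $\partial_y\xi_\lambda=0$ for
all $y\in Y(\bar\Q)$ and
$$
8\pi i\,R(\xi_\lambda)=
6\int_S\alpha(e_\lambda)\wedge\overline{\kappa(e_1)}\wedge\omega .
$$
\end{proposition}

{\bf Proof}. By lemma \ref{units} we can write
$$
e_1\wedge e_\lambda=\delta\eta+\sum_kc_k\wedge w_k,\qquad
c_k\in\Lambda^2U_0,\quad w_k\in\Lambda^2U,
$$
where $\eta$ is made of units on $S^0$. Set $\xi_\lambda=\sum_j\partial_j\eta$.
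Applying $\sum_j\partial_j$ to the displayed equality and using (\ref{leib}) and
(\ref{weil}), we find $\delta\xi_\lambda=0$. In every term $\{f\}\otimes g$ of
$\xi_\lambda$ we have $g\in U_0$, so there are no residues on $Y$.

Now apply $I$ to the same equality. By theorem \ref{stokes},
$I(c_k\wedge w_k)=0$: the first term vanishes since $\kappa(c_k)=0$, and the
second by (\ref{weil}). By the same theorem, $I(e_1\wedge e_\lambda)$ is the
right-hand side of the asserted formula. By corollary \ref{cor}, $I(\delta\eta)$
is its left-hand side. \qed

{\bf 3. Integration along the fibres}.
A non-zero meromorphic function $f$ on a torus $\C/\Gamma$ has the Fourier
expansion
\begin{equation}\label{fourier}
\log|f(z)|=c_f-\frac A2\sideset{}{'}\sum_{\gamma\in\Gamma}
\frac{(\dv f,\gamma)}{|\gamma|^2}\,(-z,\gamma),
\end{equation}
because $\partial_z\partial_{\bar z}\log|f|$ is $\pi/2$ times the delta measure
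of $\dv f$. We shall compute the mean of a product by multiplying Fourier series.
In each case one factor is in $L^{3/2}$, the others are in all $L^p$ with
$p<\infty$, and the resulting series converges absolutely. The computation is
therefore justified by smoothing each factor with the heat kernel and passing
to the limit.

Put $\zeta=e^{2\pi i/N}$ and
$$
\eps_b(n)=\zeta^{bn}-\zeta^{-bn},\qquad\eps_\lambda=\sum_b\lambda_b\eps_b .
$$
On the fibre over $\tau=x+iy$ we have $\gamma=mN\tau+n$, $A=Ny/\pi$ and
$(j\tau,\gamma)=\zeta^{jn}$. Write $z=t_1N\tau+t_2$ with $t_1,t_2$ real. In these
coordinates $(z,\gamma)$ does not depend on $\tau$. For $\ell_j=\log|u_j|$ we have
$$
d'\ell_j=\partial_\tau\ell_j\,d\tau+\partial_z\ell_j\,\theta,\qquad
\theta=dz-Nt_1d\tau,
$$
where $\partial_\tau$ is taken with $t_1,t_2$ fixed. The function
$\partial_\tau\ell_j$ is locally bounded, since
$\bigl|\partial_\tau\log|t_1N\tau+t_2|\bigr|\le1/(2y)$. By (\ref{fourier}), for
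$N\nmid n$ the coefficients of $(-z,\gamma)$ in $\ell_j$, $\partial_\tau\ell_j$,
$\partial_z\ell_j$ are $\zeta^{jn}$ times
$$
-\frac{Ny}{2\pi|\gamma|^2},\qquad-\frac N{4\pi i\,\gamma^2},\qquad\frac1{2\gamma}
$$
respectively. For $N\mid n$ the coefficient of $\partial_z\ell_j$ is zero. Hence
the $\theta$-component of $\alpha(e_b)$, which is
$\sum_j(\ell_j\partial_z\ell_{j+b}-\ell_{j+b}\partial_z\ell_j)$, has fibre mean
\begin{equation}\label{mean}
-\frac{N^2y}{4\pi}\sideset{}{'}\sum_\gamma\frac{\eps_b(n)}{\gamma^2\bar\gamma}.
\end{equation}
Since $e_b$ is unramified, the holomorphic 2-form $\kappa(e_b)$ has no poles
along the sections. So its coefficient of $d\tau\wedge\theta=d\tau\wedge dz$ is
constant on each fibre. Computing the mean of this coefficient in the same way
gives
\begin{equation}\label{kappa}
\kappa(e_b)=2\pi^2G_b(\tau)\,d\tau\wedge\theta,\qquad
G_b(\tau)=\frac{N^2}{(2\pi i)^3}\sideset{}{'}\sum_\gamma\frac{\eps_b(n)}{\gamma^3}.
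\end{equation}
The form $\theta\wedge d\bar\tau\wedge\bar\theta\wedge d\tau$ is $-4$ times the
Lebesgue measure, and the fibre has area $Ny$. So proposition \ref{cocycle},
(\ref{mean}) and (\ref{kappa}) give
\begin{equation}\label{rs}
R(\xi_\lambda)=3\pi N^3\int_{Y(\C)}\Phi\,\overline{G_1}\;
\sideset{}{'}\sum_\gamma\frac{\eps_\lambda(n)}{\gamma^2\bar\gamma}\;y^2\,dx\,dy .
\end{equation}

\medskip
{\bf 4. The Rankin--Selberg integral}.
For a function $\eps$ on $\Z/N$ put $L(\eps,s)=\sum\eps(n)a_nn^{-s}$. The Mellin
transforms of the functions $\Phi(b/N+iy)$ show that $L(\eps,s)$ is entire and that
\begin{equation}\label{symbol}
L(\eps_b,1)=\int_{-b/N}^{b/N}\omega=2i\,{\rm Im}\int_{i\infty}^{b/N}\omega .
\end{equation}

\begin{theorem}\label{value}
If $\eps_\lambda$ is supported on $(\Z/N)^*$, then
$$
R(\xi_\lambda)=\frac{3N^3}{16\pi^2}\,L(E,3)\,L(\eps_\lambda,1).
$$
\end{theorem}

{\bf Proof}. Write $\eps=\eps_\lambda$. The $G_b$ are Eisenstein series of weight
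3, and the Lipschitz formula gives
$$
G_b={\rm const}+\sum_{m,l\ge1}({\bf1}_{l\equiv b}-{\bf1}_{l\equiv-b})\,l^2q^{ml},
$$
with congruences modulo $N$. If $h\in\Gamma_0(N)$ has bottom row $(c,d)$, then
$G_d(h\tau)=(c\tau+d)^3G_1(\tau)$ by (\ref{kappa}). Therefore
$$
h^*\bigl(\Phi\,\overline{G_d}\,y^2dx\,dy\bigr)=
\frac{\Phi\,\overline{G_1}\,y^2dx\,dy}{(c\tau+d)^2(c\bar\tau+d)} .
$$
By the assumption on $\eps$, every $\gamma$ that contributes to (\ref{rs}) is
uniquely of the form $k(c\tau+d)$ with $k\geq1$ and $(c,d)$ such a row. As
$(c,d)$ runs over the rows with $d$ fixed modulo $N$, the translates by $h$ of a
fundamental domain for $\Gamma_1(N)$ fill a fundamental domain for
$\tau\mapsto\tau+1$. So the integral in (\ref{rs}) equals $J(0)$, where
$$
J(s)=\sum_{k\ge1}\sum_{d\in(\Z/N)^*}\frac{\eps(kd)}{k^{3+2s}}
\int_0^\infty\!\!\int_0^1\Phi\,\overline{G_d}\;y^{2+s}dx\,dy .
$$
The product $\Phi G_d$ is a cusp form of weight 5, hence $O(y^{-5/2})$. So $J(s)$
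converges absolutely and is holomorphic for ${\rm Re}\,s>-1/2$. For large
${\rm Re}\,s$, termwise integration gives
$$
J(s)=\frac{2\,\Gamma(3+s)}{(4\pi)^{3+s}}\sum_{k,m,l\geq1}
\frac{\eps(kl)\,a_{ml}}{k^{3+2s}m^{3+s}l^{1+s}}
=\frac{2\,\Gamma(3+s)}{(4\pi)^{3+s}}\,L(E,3+s)\,L(\eps,1+s).
$$
The second equality is the Hecke relation
$a_{m}a_{l}=\sum_{k|(m,l)}k\,a_{ml/k^2}$, valid for $l$ prime to $N$. Now
continue analytically to $s=0$. \qed

\section{Proof of the main theorem}

{\bf 1. The choice of $N$ and $\lambda$}.

\begin{lemma}\label{nonzero}
One can choose $N$ and $\lambda\in\Q^{\Z/N}$ so that $\eps_\lambda$ is supported
on $(\Z/N)^*$ and $L(\eps_\lambda,1)\neq0$.
\end{lemma}

{\bf Proof}. The integrals of $2\pi i\,\Phi\,d\tau$ from $i\infty$ to the cusps
include all its periods on $X_0(N_E)$, so they are not all real. By
(\ref{symbol}), $L(\eps_b,1)\ne0$ for some $b$ and some multiple $N\geq5$ of $N_E$.

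Let $d$ run over the positive integers all of whose prime factors divide $N$.
Put $\eps^{(d)}(n)=\eps_b(dn)$ if $n$ is prime to $N$, and $\eps^{(d)}(n)=0$
otherwise. Then
$$
L(\eps_b,s)=\sum_da_d\,d^{-s}L(\eps^{(d)},s).
$$
Only finitely many functions $\eps^{(d)}$ occur, and $\sum_da_dd^{-s}$, a finite
Euler product, converges absolutely for ${\rm Re}\,s>1/2$. So the identity holds
at $s=1$, and some $L(\eps^{(d)},1)$ is non-zero.

The function $\eps^{(d)}$ is odd, so it equals $\eps_\lambda$ for a complex vector
$\lambda$. The linear equations $\eps_\lambda(n)=0$, $(n,N)>1$, are permuted by
${\rm Gal}(\Q(\zeta)/\Q)$. Hence their space of solutions is spanned by rational
vectors, and one of these has $L(\eps_\lambda,1)\neq0$. \qed

{\bf 2. The regulator on an elliptic curve}.

\begin{proposition}\label{ek}
Let $\xi=\sum_j\{f_j\}\otimes g_j$ be a cocycle on $\C/\Gamma$, and $\omega=dz$. Then
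$$
\overline{R(\xi)}=\frac{\pi iA^3}4\sum_j
K_3\bigl(\dv g_j,\dv f_j,\dv(1-f_j)\bigr).
$$
\end{proposition}

{\bf Proof}. Put $\langle f,g\rangle=\int\log|f|\,d\log|g|\wedge\omega$. By
Stokes' formula this pairing is antisymmetric, and does not change when constants
are added to the logarithms. Also $\langle1-f,f\rangle=0$. Indeed, for
non-constant $f$,
$$
2\langle1-f,f\rangle=\int_{\PP^1}\alpha((1-t)\wedge t)\wedge f_*\omega ,
$$
and the trace $f_*\omega$ is a holomorphic 1-form on $\PP^1$, hence zero. It
follows that deleting the constant terms in (\ref{fourier}) adds to
$R(\{f\}\otimes g)$ the quantity
$$
c_{1-f}\langle f,g\rangle+c_f\langle g,1-f\rangle+c_g\langle1-f,f\rangle .
$$
This is a linear function of $(1-f)\wedge f\wedge g$, so for a cocycle the
constant terms can be ignored. Since $d\bar z\wedge dz$ has integral $2\pi iA$ and
$\partial_{\bar z}(-z,\gamma)=A^{-1}\gamma\,(-z,\gamma)$, multiplying the Fourier
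series gives
$$
R(\xi)=\frac{\pi iA^3}4\sum_j\sideset{}{'}\sum_{\gamma_1+\gamma_2+\gamma_3=0}
\frac{(\dv g_j,\gamma_1)(\dv f_j,\gamma_2)(\dv(1-f_j),\gamma_3)(\gamma_3-\gamma_2)}
{|\gamma_1|^2|\gamma_2|^2|\gamma_3|^2}.
$$
Take complex conjugates and change the signs of $\gamma_1,\gamma_2,\gamma_3$. \qed

{\bf 3. The end of the proof}.
Take $N$ and $\lambda$ as in lemma \ref{nonzero}. The map $X\to X_0(N_E)$ induced
by $\tau\mapsto\tau$ is defined over $\Q$, because $j(\tau)$ and $j(N_E\tau)$ are
the $j$-invariants of the quotients of the universal curve by the subgroups
generated by the sections $(1)$ and $(N_E)$. Compose this map with a modular
parametrization sending $i\infty$ to $0$. By the Manin--Drinfeld theorem [Dr], the
difference of two cusps is torsion in the Jacobian. So after a further
multiplication on $E$ by a positive integer we get a non-constant
$\varphi:X\to E$ over $\Q$ that sends all cusps to $0$. Formula (\ref{c3}) is not
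affected by a real rescaling of $\omega$, so we may assume
$\varphi^*\omega=2\pi i\,\Phi\,d\tau$.

Apply theorem \ref{transfer} to $\xi_\lambda$. We get a cocycle $\xi'$ on $E$ with
$R(\xi')=R(\xi_\lambda)$, whose residues in $B_2(\bar\Q)$ vanish outside $0$. The
involution $[-1]$ fixes $0$ and changes the sign of $\omega$. Therefore
$$
\xi=\xi'-[-1]^*\xi'
$$
is a cocycle whose residues all vanish, and $R(\xi)=2R(\xi_\lambda)$.

By (\ref{symbol}) each $L(\eps_b,1)$ lies in $\Gamma\cap i\R$. Since $\Omega$ is
a non-zero element of $\Gamma\cap\R$ and $\Gamma$ has covolume $\pi A$, we have
$\Gamma\cap i\R\subset\Q\cdot\pi iA/\Omega$. Theorem \ref{value} now gives
$$
R(\xi)\in\Q^*\cdot\frac{iA}{\pi\Omega}\,L(E,3).
$$
In particular $\overline{R(\xi)}=-R(\xi)$. After multiplying $\xi$ by a positive
integer we can write $\xi=\sum_j\{f_j\}\otimes g_j$ with actual functions
$f_j,g_j\in\Q(E)^*$, the coefficients being absorbed in the $g_j$ as exponents.
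Proposition \ref{ek} then yields (\ref{c3}).

The sums in (\ref{c1}) and (\ref{c2}) vanish after tensoring with $\Q$, and only
finitely many of them can be non-zero. So some positive integer $M$ kills them
all. Replace each $g_j$ by $g_j^M$ and $r$ by $r/M$. This proves theorem
\ref{main}. \qed

{\bf Remark}. The definition of $B_2$ in [G2], read literally, keeps $\{1\}_2$ as
a free generator. The theorem holds with this convention too. Before the last
step, add to each term $\{f\}\otimes g$ the term $\{1/f\}\otimes g^{-1}$. Up to
torsion this doubles $\delta\xi$, $R(\xi)$ and the residues, and the terms of
(\ref{c2}) with $f(x)=1$ now cancel in pairs.

\section{Appendix}

{\bf Proof of lemma \ref{rogers}}. We use two standard properties of
$B_2\otimes\Q$ ([DS]; [G1], \S1). First, the symbol $[x_1,x_2,x_3,x_4]$ is
alternating. Hence, if it is set to zero when two points coincide, (\ref{five})
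holds for any five points. Second, for $c\in\PP^1(\bar\Q)$ the rule
$\{f\}_2\mapsto\{f(c)\}_2$ defines a homomorphism
$B_2(\bar\Q(t))\to B_2(\bar\Q)$.

Define $H:\Lambda^3\bar\Q(t)^*\to B_2(\bar\Q)$ by
$$
H(f_1\wedge f_2\wedge f_3)=\sum_{a,b,c\in\PP^1(\bar\Q)}
v_a(f_1)v_b(f_2)v_c(f_3)\,[\infty,a,b,c].
$$
It vanishes on $\Lambda^3\bar\Q^*$, so it suffices to prove
$\sum_x\partial_x\xi=-H(\delta\xi)$ for $\xi=\{f\}\otimes g$. Both sides are zero
for constant $g$. For $g=t-c$ the claim is the Rogers identity
$$
\{f(c)\}_2-\{f(\infty)\}_2=\sum_{a,b}v_a(f)v_b(1-f)\,[\infty,a,b,c].
$$
The right side depends only on $(1-f)\wedge f$, and $\delta$ kills the relations
(\ref{five}). So both sides are homomorphisms on $B_2(\bar\Q(t))$.

We use induction on $\deg f$. For constant $f$ both sides vanish. If $f$ has
degree one and takes $p,a,b$ to $\infty,0,1$, the identity reads
$$
[p,a,b,c]-[p,a,b,\infty]=[\infty,a,b,c]-[\infty,p,b,c]-[\infty,a,p,c],
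$$
which is (\ref{five}) for $\infty,p,a,b,c$. If $\deg f\geq2$, choose a function
$m$ of degree one that shares with $f$ a zero, a pole and a point with value $1$.
Relation (\ref{five}) for $\infty,0,1,m,f$ expresses $\{f\}_2$ through the symbols of
$$
m,\qquad\frac fm,\qquad\frac{1-f}{1-m},\qquad\frac{1-f^{-1}}{1-m^{-1}},
$$
and all of these have smaller degree. \qed

\bigskip\noindent
{\bf REFERENCES}
\begin{itemize}
\item[{[B]}] Beilinson A.A.: {\it Higher regulators of modular curves}.
Contemp. Math. 55, Part I (1986), 1--34.
\item[{[Bo]}] Bolbachan V.: {\it On Goncharov's conjecture in next to Milnor
degree}. arXiv:2404.06271.
\item[{[Br]}] Brunault F.: {\it On the $K_4$ group of modular curves}.
arXiv:2009.07614.
\item[{[BT]}] Bass H., Tate J.: {\it The Milnor ring of a global field}.
Lecture Notes in Math. 342 (1973), 349--446.
\item[{[BZ]}] Brunault F., Zudilin W.: {\it Modular regulators and multiple
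Eisenstein values}. arXiv:2303.15554.
\item[{[D]}] Deninger C.: {\it Higher order operations in Deligne cohomology}.
Invent. Math. (1995).
\item[{[Dr]}] Drinfeld V.G.: {\it Two theorems on modular curves}.
Funct. Anal. Appl. 7 (1973), 155--156.
\item[{[DS]}] Dupont J.L., Sah C.-H.: {\it Scissors congruences, II}.
J. Pure Appl. Algebra 25 (1982), 159--195.
\item[{[G1]}] Goncharov A.B.: {\it Geometry of configurations, polylogarithms,
and motivic cohomology}. Adv. Math. 114 (1995), 197--318.
\item[{[G2]}] Goncharov A.B.: {\it Deninger's conjecture on $L$-functions of
elliptic curves at $s=3$}. arXiv:alg-geom/9512016.
\item[{[G3]}] Goncharov A.B.: {\it Polylogarithms, regulators, and Arakelov
motivic complexes}. J. Amer. Math. Soc. 18 (2005), 1--60.
\item[{[J]}] de Jeu R.: {\it On $K_4^{(3)}$ of curves over number fields}.
Invent. Math. 125 (1996), 523--556.
\item[{[KRS]}] Kupers A., Rudenko D., Sierra I.: {\it The Goncharov Lie
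coalgebra of a field}. arXiv:2606.23863.
\item[{[M]}] Milnor J.: {\it Algebraic $K$-theory and quadratic forms}.
Invent. Math. 9 (1970), 318--344.
\item[{[R]}] Rudenko D.: {\it The strong Suslin reciprocity law}.
Compositio Math. 157 (2021), 649--676; arXiv:1511.00520.
\end{itemize}

\end{document}
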